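\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\im}{Im}

\title{Exact minimax risk for Gaussian mixtures\\ via smoothed method of moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mixing distribution of a $k$-component Gaussian location mixture can be estimated in the Wasserstein distance at rate $n^{-1/(4k-2)}$ if the common variance is known, and at rate $n^{-1/(4k)}$ if it is not. The upper and lower bounds of Wu and Yang \cite{WY} for these problems differ by powers of $k$ and by unspecified constants.

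For means in a fixed interval, we determine the minimax risk up to a factor $1+o(1)$, uniformly over $2\le k\le\infty$. We do so for both problems and for estimating the variance. For each $k$ the constant is the value of a decision problem with a single Gaussian observation. As $k$ grows, the three constants are asymptotic to $\pi/\sqrt{2ek}$, $1/\sqrt\pi$ and $1$, and near $k=\frac{\log n}{2\log\log n}$ the risks level off at explicit values. For growing $k$ the results also hold at any confidence level, and they are attained by smoothing a denoised moment estimator. The main tool is a sharp moment comparison theorem, which finds the frequency up to which two discrete distributions with close moments have close characteristic functions.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Gaussian mixture model}
We observe $n$ independent samples from
\[
\nu*N(0,\sigma^2),
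\]
where the mixing distribution $\nu$ is supported on $[-M,M]$ and is $k$-atomic, meaning that it has at most $k$ points of support. Both $k$ and $M$ are given, and $k=\infty$ stands for an arbitrary distribution on $[-M,M]$. We study three problems:
\begin{itemize}
\item[$(\sK)$] $\sigma=1$ is known, and the loss is the Wasserstein distance $W_1(\nu,\hat\nu)$;
\item[$(\sU)$] $\sigma\in(0,1]$ is unknown, and the loss is $W_1(\nu,\hat\nu)$;
\item[$(\sV)$] $\sigma\in(0,1]$ is unknown, and the loss is $|\sigma^2-\hat\sigma^2|$.
\end{itemize}
Other noise levels reduce to these by scaling. Let $\cR_n(k)$ be the minimax expected loss over all estimators. Let $\cR_{n,\delta}(k)$ be the infimum of those $\rho$ for which some estimator has loss at most $\rho$ with probability at least $1-\delta$ under every model. A superscript indicates the problem when needed.

The main theorem of Wu and Yang \cite[Theorem 1]{WY} states that, for $M\ge1$, $k=O(\frac{\log n}{\log\log n})$ and $N=n/\log(1/\delta)$,
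\begin{equation}\label{eq:WY}
\cR^{\sK}_{n,\delta}\lesssim Mk^{3/2}N^{-\frac1{4k-2}},\qquad
\cR^{\sU}_{n,\delta}\lesssim Mk^{2}N^{-\frac1{4k}},\qquad
\cR^{\sV}_{n,\delta}\lesssim M^2kN^{-\frac1{2k}}.
\end{equation}
Their lower bounds on the expected loss have the same exponents, with prefactors of order $k^{-1/2}$, $k^{-1/2}$ and $1$. Our goal is to replace these bounds by asymptotic equalities.

\subsection{Limitations of moment fitting}
Two obstacles stand between the rates and the constants. First, a mixture that fits the estimated moments may lie at the edge of the set of models compatible with the data, whereas a minimax estimator has to find the center of that set.

\begin{example}
Let $g$ be the $k$-point Gauss quadrature of $N(0,\tau^2)$. The mixtures $N(0,1)$ and $g*N(0,1-\tau^2)$ share $2k-1$ moments and cannot be told apart when $\tau$ is small. For large $k$, reporting $\delta_0$ costs about $\tau\sqrt{2/\pi}$ if the truth is $g$. Reporting $N(0,\tau^2/4)$ costs about half as much under either model.
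\end{example}

Second, term-by-term comparison of moments loses a constant factor. Suppose that two distributions have $r+1$ atoms in total, share $r-1$ moments, and differ by $a^r$ in the next one. Polynomial interpolation shows that their characteristic functions are close up to frequency $r/(ea)$. We show that the correct threshold is $r/(2a)$.

\subsection{Main results}
The constants come from the following limiting problem.

\begin{definition}\label{def:ck}
Let $r=2k-1$ in $(\sK)$ and $r=2k$ in $(\sU)$ and $(\sV)$. Consider mixtures $\nu*N(0,\sigma^2)$ with $\nu$ any $k$-atomic distribution on $\R$, where $\sigma=1$ in $(\sK)$ and $\sigma$ is arbitrary otherwise. A finitely supported prior on such mixtures is \emph{matched} if all mixtures in its support have the same first $r-1$ moments. One observes only
\[
Y=(\text{the $r$th moment of the mixture})+\sqrt{r!}\,Z,\qquad Z\sim N(0,1).
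\]
Let $c_k^{\sK},c_k^{\sU},c_k^{\sV}$ be the suprema, over matched priors, of the Bayes risks for the three losses.
\end{definition}

These constants depend on $k$ alone. We write $a\sim b$ if $a/b\to1$.

\begin{theorem}[Exact minimax risk]\label{thm:main}
Fix $M>0$ and let $L=\frac{\log n}{\log\log n}$. As $n\to\infty$, uniformly over $2\le k\le\infty$,
\begin{align*}
\cR^{\sK}_n(k)&\sim\min\Big\{c_k^{\sK}\,n^{-\frac1{4k-2}},\ \frac{\pi M}{2L}\Big\},\\
\cR^{\sU}_n(k)&\sim\min\Big\{c_k^{\sU}\,n^{-\frac1{4k}},\ \frac{M}{2\sqrt{\pi L}}\Big\},\\
\cR^{\sV}_n(k)&\sim\min\Big\{c_k^{\sV}\,n^{-\frac1{2k}},\ \frac{M^2}{4L}\Big\},
\end{align*}
where the first entry of each minimum is omitted if $k>L$. The constants are finite and positive, and as $k\to\infty$,
\begin{equation}\label{eq:limits}
c_k^{\sK}\sim\frac{\pi}{\sqrt{2ek}},\qquad c_k^{\sU}\to\frac1{\sqrt\pi},\qquad c_k^{\sV}\to1.
\end{equation}
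\end{theorem}

When $k$ grows, however slowly, we also obtain the exact form of the high-probability bounds \eqref{eq:WY}, and $M$ may grow too.

\begin{theorem}[Growing number of components]\label{thm:grow}
Let $k\le\infty$, $M$ and $\delta\in(0,\frac18]$ depend on $n$, and put
\[
N=\frac{n}{\log(1/\delta)},\qquad L=\frac{\log N}{\log(M^{-2}\log N)}.
\]
Suppose that $M$ is bounded away from zero and $M^2=o(\min\{k,\log N\})$. Then
\[
\cR^{\sK}_{n,\delta}(k)\sim\min\Big\{\frac{\pi}{\sqrt{2ek}}N^{-\frac1{4k-2}},\ \frac{\pi M}{2L}\Big\},\qquad
\cR^{\sU}_{n,\delta}(k)\sim\frac{\tau_*}{\sqrt{2\pi}},\qquad
\cR^{\sV}_{n,\delta}(k)\sim\frac{\tau_*^2}{2},
\]
where $\tau_*=\min\{\sqrt2\,N^{-\frac1{4k}},\,M/\sqrt{2L}\}$ and first entries are again omitted if $k>L$. The same holds for $\cR_n(k)$ with $N=n$.
\end{theorem}

Thus the prefactors $Mk^{3/2}$, $Mk^2$ and $M^2k$ in \eqref{eq:WY} become $\pi/\sqrt{2ek}$, $1/\sqrt\pi$ and $1$. The condition on $M$ cannot be dropped: for $M\ge16\sqrt k$ the risk in $(\sK)$ can exceed this formula by a factor $\sqrt2$ (Proposition~\ref{prop:largeM}).

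For the variance we also identify, for every $k$, a least favorable one-parameter family in Definition~\ref{def:ck} (Proposition~\ref{prop:cV}). For a fixed $k$ we do not have a closed form for the constants.

\subsection{Related work}
\paragraph{Rates for finite mixtures.}
Following Chen \cite{Chen}, Heinrich and Kahn \cite{HK} found the rate $n^{-1/(4k-2)}$ for fixed $k$. The closest work to ours is \cite{WY}, which contains \eqref{eq:WY} and also the order $\frac{\log\log n}{\log n}$ for large $k$ and known variance. We take from it the denoising of Hermite moment estimates, the use of Newton interpolation, and the two pairs of hypotheses in Section~\ref{sec:lb}. The moment equations with unknown variance go back to Lindsay \cite{Lindsay}.

Later work gives rates in high dimensions with known \cite{DWYZ} or unknown \cite{Bui} covariance, and rates under separation \cite{NLRH}. These hold up to constants that depend on $k$. Weak limits of estimators at a fixed mixing distribution are studied in \cite{LPRH}. We are not aware of an earlier exact minimax constant for the three problems above.

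\paragraph{Moment comparison and approximation theory.}
Without a bound on the number of atoms, $W_1$ is compared with moments through Jackson-type theorems \cite{KV,MMRS}. Our constants rest on the extremal kernel of Favard, Krein and Sz.-Nagy (see \cite{Vaaler}) and on a theorem of Nikolskii \cite{Nik}. Lemma~\ref{lem:DS} is a polynomial version of an inequality of Deift and Simon \cite{DS} for discrete Schr\"odinger operators.

\subsection{Notations}
For a signed measure $\mu$, let $m_j(\mu)=\int x^j d\mu$, $F_\mu(x)=\mu((-\infty,x])$ and $\cF\mu(\xi)=\int e^{\ii\xi x}d\mu$. The variable $Z$ is standard normal, with density $\phi$, and is independent of everything else. The loss in the problem at hand is denoted by $d$; it is a pseudometric. Throughout, $\eta\in(0,\frac13)$ is fixed and is sent to zero at the end of each proof.

\subsection{Organization}
Section~\ref{sec:prelim} collects known facts, and Section~\ref{sec:compare} states the moment comparison theorems. Sections~\ref{sec:est} and~\ref{sec:lb} prove the upper and lower bounds. Section~\ref{sec:discuss} treats large $M$ and the constant $c_k^{\sV}$. Deferred proofs are in Section~\ref{sec:proofs}.

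\section{Preliminaries}\label{sec:prelim}

\subsection{Hermite polynomials and Gauss quadrature}
Let $H_j$ be the monic Hermite polynomials and $\gamma_j(x,s)=\E(x+\ii sZ)^j=s^jH_j(x/s)$. For $t\in\R$ define an operator on sequences $u=(u_0,u_1,\dots)$ by
\[
(\cH_tu)_j=\sum_{l\le j/2}\frac{j!}{l!\,(j-2l)!}\Big(\frac t2\Big)^lu_{j-2l}.
\]
Then $\cH_s\cH_t=\cH_{s+t}$, and $\cH_{-s^2}$ maps $(x^j)_j$ to $(\gamma_j(x,s))_j$. For $t\ge0$, $\cH_t$ maps the moments of $\nu$ to those of $\nu*N(0,t)$. Since $j!/(j-2l)!\le j^{2l}$,
\begin{equation}\label{eq:heat}
\max_{j\le r}\frac{|(\cH_tu)_j|}{\sqrt{j!}}\le e^{r|t|/2}\max_{j\le r}\frac{|u_j|}{\sqrt{j!}}.
\end{equation}
By orthogonality of the $H_j$, every monic polynomial $p$ of degree $j$ satisfies
\begin{equation}\label{eq:monic}
\int p^2\,d\big(\nu*N(0,\tau^2)\big)\ge j!\,\tau^{2j}.
\end{equation}

We use the following facts on Gauss quadrature \cite{Szego,Lindsay}. A $k$-atomic distribution is determined by its first $2k-1$ moments. Every distribution on $[-M,M]$ shares these moments with a $k$-atomic distribution on $[-M,M]$. If $m_0=1$ and $(m_{i+j})_{0\le i,j<k}$ is positive definite, then for any value of $m_{2k-1}$ there is a $k$-atomic distribution on $\R$ with moments $m_1,\dots,m_{2k-1}$, and it depends continuously on them. If in addition $(m_{i+j})_{0\le i,j\le k}$ is singular, its next moment is $m_{2k}$. The quadrature nodes of $N(0,1)$ are the zeros of $H_k$. They lie in $[-2\sqrt k,2\sqrt k]$, and the largest is asymptotic to $2\sqrt k$.

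\subsection{Wasserstein distance and smoothing}
On the line, $W_1(\nu,\lambda)=\|F_\nu-F_\lambda\|_1$. Let $\kappa\in L_1(\R)$ have Fourier transform $\frac{\pi\xi}2\cot\frac{\pi\xi}2$ on $[-1,1]$ and zero elsewhere, and let $D(x)=\mathbf 1_{\{x\ge0\}}-\int_{-\infty}^x\kappa$. It is classical that $\|D\|_1=\pi/2$; this is the best $L_1$ approximation of a step by a function of exponential type one \cite{Vaaler}. Put $\kappa_\Omega(x)=\Omega\kappa(\Omega x)$ and $D_\Omega(x)=D(\Omega x)$. For any distribution $\nu$, the function $F_\nu-\kappa_\Omega*F_\nu=D_\Omega*\nu$ has $L_1$ norm at most $\pi/(2\Omega)$. Hence, with $\mu=\lambda-\nu$,
\begin{equation}\label{eq:diam}
W_1(\nu,\lambda)\le\frac\pi\Omega+\|\kappa_\Omega*F_\mu\|_1.
\end{equation}

Restrict $\kappa_\Omega*F_\lambda$ to $[-M,M)$, clip it to $[0,1]$, and rearrange it increasingly. The result is the distribution function of a distribution $S_\Omega\lambda$ on $[-M,M]$. Rearrangement does not increase the $L_1$ distance to a nondecreasing function \cite{CFG}. So for $\nu$ on $[-M,M]$,
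\begin{equation}\label{eq:radius}
W_1(\nu,S_\Omega\lambda)\le\frac\pi{2\Omega}+\int_{-M}^M|\kappa_\Omega*F_\mu|.
\end{equation}

\section{Optimal transport and sharp moment comparison theorems}\label{sec:compare}
We compare distributions $\nu$ and $\lambda$, with difference $\mu=\lambda-\nu$, in two situations.
\begin{itemize}
\item[(i)] Both are supported on $r+1$ distinct points $x_0,\dots,x_r\in[-M,M]$.
\item[(ii)] $r=2k$, $\nu$ is supported on $k$ points of $[-M,M]$, and $\lambda$ has a finite $r$th moment. Here $x_0,\dots,x_{r-1}$ lists each of the $k$ points twice.
\end{itemize}
Let $\omega_j(x)=\prod_{i<j}(x-x_i)$ and $\Delta_j=\int\omega_j\,d\mu$. In case (ii), let $x_r$ be random with law $\omega_r\,d\lambda/\Delta_r$ (arbitrary if $\Delta_r=0$). Integrating Newton's interpolation formula, with remainder $g[x_0,\dots,x_{r-1},x]\,\omega_r(x)$, gives in both cases
\begin{equation}\label{eq:newton}
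\int g\,d\mu=\sum_{j=1}^r\Delta_j\,\E g[x_0,\dots,x_j]=\sum_{j=1}^r\frac{\Delta_j}{j!}\,\E g^{(j)}(\Xi_j).
\end{equation}
The second equality is the Hermite--Genocchi formula, in which $\Xi_j$ is a uniformly random convex combination of $x_0,\dots,x_j$. Our hypothesis on the moments is
\begin{equation}\label{eq:close}
|m_j(\mu)|\le\epsilon^rB^j,\qquad j=1,\dots,r.
\end{equation}
Expanding $\omega_j$ shows that it implies $|\Delta_j|\le\epsilon^r(B+M)^j$. We begin with a bound that ignores constants.

\begin{lemma}\label{lem:crude}
In cases (i) and (ii), for every $\Omega>0$,
\[
\|\kappa_\Omega*F_\mu\|_1\le\|\kappa\|_1\sum_{j=1}^r\frac{|\Delta_j|\Omega^{j-1}}{j!}.
\]
If $r\ge2$ and the support of $\nu$ has diameter $s>0$, the last summand may be replaced by $\frac{2|\Delta_r|\Omega^{r-2}}{(r-1)!\,s}$. If \eqref{eq:close} holds with $\epsilon\le\frac13$, and $\Omega_0=\frac{r}{3\epsilon(B+M)}$, then
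\[
\|\kappa_{\Omega_0}*F_\mu\|_1\le\|\kappa\|_1(e/3)^r/\Omega_0,\qquad W_1(\nu,\lambda)=O(1/\Omega_0).
\]
\end{lemma}

The next result is the key to the constant $\pi/\sqrt{2e}$.

\begin{prop}\label{prop:sparse}
In case (i), suppose that \eqref{eq:close} holds with $r\to\infty$, $\epsilon\to0$ and $M/B\to0$. Let $\Omega=\frac{(1-\eta)r}{2\epsilon B}$. Then eventually $\sup_{|\xi|\le\Omega}|\cF\mu(\xi)|\le e^{-cr}$ for some $c=c(\eta)>0$, and $\|\kappa_\Omega*F_\mu\|_1=o(1/\Omega)$. In particular,
\[
W_1(\nu,S_\Omega\lambda)\le\frac{\pi+o(1)}{1-\eta}\cdot\frac{\epsilon B}{r}.
\]
\end{prop}

For large $k$, the bound on the support takes over from the bound on the number of atoms.

\begin{prop}\label{prop:dense}
Let $\nu,\nu'$ be any distributions on $[-M,M]$ and $\lambda=\nu'*N(0,\tau^2)$. Suppose that $|m_j(\mu)|\le\zeta^rM^j$ for $j\le r$, where $r\to\infty$ is even and $\zeta\to0$. Then:
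\begin{itemize}
\item[(a)] $W_1(\nu,\lambda)=O(M/r)$;
\item[(b)] $\tau\le(1+o(1))M/\sqrt{2r}$;
\item[(c)] if $\tau=0$ and $\Omega=(1-\eta)r/M$, then $W_1(\nu,S_\Omega\lambda)\le(\pi+o(1))/(2\Omega)$.
\end{itemize}
\end{prop}

\section{Estimators and statistical guarantees}\label{sec:est}
Until Section~\ref{sec:fixed} we work under the assumptions of Theorem~\ref{thm:grow}. With $x=M^{-2}\log N\to\infty$ we have $L=M^2x/\log x$ and $N^{-1/(2r)}=x^{-L/(2r)}$. Therefore $M^2=o(L)$, $N^{-1/(2r)}\to0$ for $r\le2L$, and
\begin{equation}\label{eq:threshold}
\frac{\sqrt r\,N^{-1/(2r)}}{M}\to
\begin{cases}0,& r\le(1-\eta)L,\\ \infty,& r\ge(1+\eta)L-1.\end{cases}
\end{equation}
In particular, the second entry of each minimum is the smaller one when $0.9L\le k\le1.1L$, so the exact position of the cutoff $k>L$ does not matter.

We call a case \emph{sparse} if the minimum in Theorem~\ref{thm:grow} is attained by its first entry, and \emph{dense} otherwise. In the sparse case take $r$ as in Definition~\ref{def:ck}. In the dense case take $r=2\lfloor(1-\eta)L/2\rfloor$. Set
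\[
A=6\sqrt{r/N}\,e^{M\sqrt r},\qquad \epsilon=(2A)^{1/r},\qquad B=(r!)^{1/(2r)}.
\]
Then $\epsilon\sim N^{-1/(2r)}\to0$, $B\sim\sqrt{r/e}$, $M/B\to0$, and $\sqrt{j!}\le B^j$ for $j\le r$. In the dense case also $\epsilon B/M\to0$, by \eqref{eq:threshold}. The estimator has three steps.
\begin{enumerate}
\item \emph{Estimate.} Form $J=\lceil8\log(1/\delta)\rceil$ disjoint blocks of $\lfloor n/J\rfloor\ge N/9$ samples. Let $\tilde m_j(s)$ be the median of the block averages of $\gamma_j(X,s)$.
\item \emph{Denoise.} Find a distribution $\nu'$ on $[-M,M]$ such that
\begin{equation}\label{eq:feasible}
|m_j(\nu')-\tilde m_j(s)|\le A\sqrt{j!},\qquad j=1,\dots,r.
\end{equation}
Here $s=1$ in $(\sK)$. Otherwise $s$ is the largest value in $[0,1]$ for which a solution exists. If there is no solution, the output is arbitrary.
\item \emph{Smooth} $\nu'$ as described below.
\end{enumerate}
For a given $s$, step 2 is a semidefinite feasibility problem, as in \cite{WY}.

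Write a sample as $X=U+\sigma Z$ with $U\sim\nu$. Since $\gamma_j(X,\sigma)=\sum_l\binom jlU^l\sigma^{j-l}H_{j-l}(Z)$,
\[
\E\gamma_j(X,\sigma)^2\le j!\sum_l\binom jl\frac{M^{2l}}{l!}\le j!\,e^{2M\sqrt j}.
\]
Call a block \emph{good} if its average of $\gamma_j(X,\sigma)$ is within $A\sqrt{j!}$ of $m_j(\nu)$ for all $j\le r$. By Chebyshev's inequality, a block is good with probability at least $3/4$. By Hoeffding's inequality, more than half of the blocks are good with probability at least $1-e^{-J/8}\ge1-\delta$. We argue on this event. On it, the truth $(\nu,\sigma)$ satisfies \eqref{eq:feasible}.

\subsection{Known variance}
In the sparse case, replace $\nu'$ by its $k$-point Gauss quadrature and let $\Omega=\frac{(1-\eta)r}{2\epsilon B}$. In the dense case let $\Omega=(1-\eta)r/M$. Report $\hat\nu=S_\Omega\nu'$.

\begin{proof}[Proof of the upper bound on $\cR^{\sK}_{n,\delta}$]
Both $\nu$ and $\lambda=\nu'$ satisfy \eqref{eq:feasible}, so \eqref{eq:close} holds. In the sparse case, Proposition~\ref{prop:sparse} gives
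\[
W_1(\nu,\hat\nu)\le\frac{1+o(1)}{1-\eta}\cdot\frac{\pi}{\sqrt{2ek}}N^{-\frac1{4k-2}}.
\]
In the dense case, Proposition~\ref{prop:dense}(c) applies with $\zeta=\epsilon B/M$ and gives $W_1(\nu,\hat\nu)\le\frac{1+o(1)}{(1-\eta)^2}\cdot\frac{\pi M}{2L}$.
\end{proof}

\subsection{Unknown variance}
Report
\[
\hat\nu=\nu'*N(0,\tau_*^2/4),\qquad \hat\sigma^2=s^2-\tau_*^2/2.
\]

\begin{proof}[Proof of the upper bounds on $\cR^{\sU}_{n,\delta}$ and $\cR^{\sV}_{n,\delta}$]
Since the truth is feasible, $\tau^2=s^2-\sigma^2$ lies in $[0,1]$. Let $\lambda=\nu'*N(0,\tau^2)$. The block averages at $s$ are obtained from those at $\sigma$ by applying $\cH_{-\tau^2}$. By \eqref{eq:heat}, for each good block they are within $Ae^{r\tau^2/2}\sqrt{j!}$ of $(\cH_{-\tau^2}m(\nu))_j$, and hence so is their median. Combine this with \eqref{eq:feasible} and apply $\cH_{\tau^2}$ to get
\[
|m_j(\lambda)-m_j(\nu)|\le2Ae^{r\tau^2}\sqrt{j!}\le(\epsilon e^{\tau^2})^rB^j,\qquad j\le r.
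\]

In the sparse case we are in situation (ii), and $\omega_r$ is the square of a monic polynomial that vanishes on the support of $\nu$. By \eqref{eq:monic},
\[
k!\,\tau^{2k}\le\Delta_r\le\big(\epsilon e^{\tau^2}(B+M)\big)^{2k},
\qquad\text{so}\qquad\tau\le(\sqrt2+o(1))\,\epsilon e^{\tau^2}.
\]
As $\tau\le1$, this shows first that $\tau\to0$ and then that $\tau\le(1+o(1))\tau_*$. Lemma~\ref{lem:crude} gives $W_1(\nu,\lambda)=O(\tau_*/\sqrt k)$. In the dense case, Proposition~\ref{prop:dense} with $\zeta=e\epsilon B/M$ gives $\tau\le(1+o(1))\tau_*/\sqrt{1-\eta}$ and $W_1(\nu,\lambda)=O(\tau_*/\sqrt L)$.

In both cases the claim follows from
\[
W_1(\nu,\hat\nu)\le W_1(\nu,\lambda)+\sqrt{2/\pi}\,|\tau-\tau_*/2|,\qquad
|\sigma^2-\hat\sigma^2|=|\tau^2-\tau_*^2/2|.\qedhere
\]
\end{proof}

\subsection{Expected risk}
We combine estimators of different confidence levels by a standard device (cf.~\cite{DLLO}).

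\begin{proof}[Proof of the upper bounds on $\cR_n$ in Theorem~\ref{thm:grow}]
Let $\psi$ be the claimed value, $i_1=\lceil\log n\rceil$ and $i_0=\min\{k,i_1\}$. For $i_0\le i\le i_1$ take $\delta=e^{-i}$. Then $N=n/i$, which changes $L$ by a factor $1+o(1)$. So there are estimators $\hat\theta_i$ whose loss exceeds $\rho_i=(1+o(1))i^{1/k}\psi$ with probability at most $e^{-i}$, with the same $o(1)$ for all $i$. After projection onto $[-M,M]$ or $[0,1]$, their loss is always $O(M)$.

Report $\hat\theta_{\hat\imath}$, where $\hat\imath$ is the least index such that $d(\hat\theta_{\hat\imath},\hat\theta_l)\le2\rho_l$ for all $l>\hat\imath$. With probability at least $1-2e^{-i}$, every $\hat\theta_l$ with $l\ge i$ has loss at most $\rho_l$. In that event $\hat\imath\le i$ and the loss is at most $3\rho_i$; if $i=i_0$, it is at most $\rho_{i_0}$. Since $i_0\to\infty$ and $i_0^{1/k}\to1$, the risk is at most
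\[
\rho_{i_0}+\sum_{i>i_0}6e^{1-i}\rho_i+O(M/n)=(1+o(1))\psi.\qedhere
\]
\end{proof}

\subsection{Fixed number of components}\label{sec:fixed}
Now fix $k\ge2$ and $M$, on which constants may depend. Take $r$ as in Definition~\ref{def:ck} and put $\epsilon=n^{-1/(2r)}$. Let $\alpha=1$ in $(\sK)$ and $(\sU)$, and $\alpha=2$ in $(\sV)$. We will show that
\begin{equation}\label{eq:fixed}
\lim_{n\to\infty}\epsilon^{-\alpha}\cR_n(k)=c_k\in(0,\infty).
\end{equation}

A \emph{pair} is $\theta=(\nu,t)$ with $\nu$ $k$-atomic on $\R$ and $t\in\R$. Its moments are $\bfm_j(\theta)=(\cH_tm(\nu))_j$; for $t\ge0$ they are those of $\nu*N(0,t)$. Since $\cH_t$ is triangular with unit diagonal, adding the same constant to every $t$ in a matched prior changes neither the matching nor the Bayes risk. So Definition~\ref{def:ck} may be read with real $t$, and with $t=0$ in $(\sK)$. Dilating $\nu$ by $a>0$ and $t$ by $a^2$ multiplies $\bfm_j$ by $a^j$ and the loss by $a^\alpha$.

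By \cite[Propositions 1 and 3]{WY}, any two parameters of the model satisfy
\begin{equation}\label{eq:holder}
d(\theta,\theta')\le C\max_{j\le r}|\bfm_j(\theta)-\bfm_j(\theta')|^{\alpha/r}.
\end{equation}
For a finitely supported prior, a Bayes rule is given by the posterior median of $F_\nu(x)$, or of $t$. Its distance to any point of the support is at most twice the diameter of the support, since otherwise that point would be a better decision.

\begin{lemma}\label{lem:local}
Fix $T$. Let $\Pi_n$ be finitely supported priors on the model such that each of $\bfm_1,\dots,\bfm_r$ varies by at most $T/\sqrt n$ on the support of $\Pi_n$. Then the Bayes risk of $\Pi_n$ with $n$ samples is at most $(c_k+o(1))\epsilon^\alpha$.
\end{lemma}

\begin{proof}[Proof of the upper bound in \eqref{eq:fixed}]
The model is dominated. Decisions may be restricted to a compact convex set, on which the loss is bounded, continuous and convex. By the minimax theorem \cite{Strasser}, $\cR_n(k)$ is therefore the supremum of the Bayes risks of finitely supported priors. Fix such a prior, and let $\theta$ be drawn from it.

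Let $\tilde\theta$ be a point of its support whose first $r$ moments are closest, in the maximum norm, to the empirical moments of the first $\lfloor\eta n\rfloor$ samples. Then $e_n=\sqrt n\max_{j\le r}|\bfm_j(\tilde\theta)-\bfm_j(\theta)|$ satisfies $\E e_n^2\le C/\eta$. Take the posterior given these samples, condition it on $\{e_n\le T\}$ for a fixed $T\ge1$, and apply its Bayes rule to the remaining samples.

Lemma~\ref{lem:local} holds for every sequence of priors, and hence uniformly. So the event $\{e_n\le T\}$ contributes at most $(c_k+o(1))(1-\eta)^{-\alpha/(2r)}\epsilon^\alpha$ to the risk. By \eqref{eq:holder}, the decision is always within $CT^{\alpha/r}\epsilon^\alpha$ of $\tilde\theta$. So the event $\{e_n>T\}$ contributes at most $C\epsilon^\alpha\E[e_n\mathbf 1_{\{e_n>T\}}]\le C\epsilon^\alpha/(\eta T)$. Let $n\to\infty$, then $T\to\infty$, then $\eta\to0$.
\end{proof}

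\section{Lower bounds}\label{sec:lb}
For growing $k$, two hypotheses suffice. Suppose that two models are at distance $d$ and that one sample has $\chi^2$-divergence $o(1/N)$. The Kullback--Leibler divergence of $n$ samples is then $o(\log\frac1\delta)$. By the Bretagnolle--Huber inequality \cite[Theorem 2.2]{Tsybakov}, every test errs under one of the models with probability at least $\frac14\delta^{o(1)}>\delta$. Hence $\cR_{n,\delta}\ge d/2$. If $N=n$, the total variation distance tends to zero, and $\cR_n\ge(1-o(1))d/2$.

We use the two pairs from \cite[Section 5]{WY}. The new point is to bound their divergences with the correct exponential factor.

\begin{lemma}\label{lem:two}
Let $k\to\infty$ and $M^2=o(k)$.
\begin{itemize}
\item[(a)] Let $r=2k-1$ and $0<b\le M$. There are $k$-atomic $\nu,\lambda$ on $[-b,b]$ with the same first $r-1$ moments such that $W_1(\nu,\lambda)\ge(\pi-o(1))b/r$ and
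\[
\chi^2\big(\lambda*N(0,1)\,\|\,\nu*N(0,1)\big)\le e^{o(k)}(b/2)^{2r}/r!.
\]
\item[(b)] Let $0<\tau\le M/(2\sqrt k)$. The $k$-point Gauss quadrature $\nu$ of $N(0,\tau^2)$ is supported on $[-M,M]$, satisfies $W_1(\nu,\delta_0)\sim\tau\sqrt{2/\pi}$, and
\[
\chi^2\big(\nu*N(0,1-\tau^2)\,\|\,N(0,1)\big)\le e^{o(k)}(\tau^2/2)^{2k}.
\]
\end{itemize}
\end{lemma}

We apply the lemma with $k'=\min\{k,\lceil(1+\eta)L/2\rceil\}$ in place of $k$.

\paragraph{Known variance.}
Let $r=2k'-1$ and $b=\min\{2(1-\eta)(r!/N)^{1/(2r)},M\}$. The divergence is $o(1/N)$, so the risk is at least $(\pi-o(1))b/(2r)$. If $k'<k$, then eventually $b=M$ by \eqref{eq:threshold}. Whether or not $k'<k$, this bound is at least $1-O(\eta)$ times the value in Theorem~\ref{thm:grow}.

\paragraph{Unknown variance.}
Let $\tau=\min\{(1-\eta)\sqrt2\,N^{-1/(4k')},M/(2\sqrt{k'})\}$. The divergence is again $o(1/N)$, and $\tau\ge(1-O(\eta))\tau_*$ by \eqref{eq:threshold}. The two models are at distance $(1+o(1))\tau\sqrt{2/\pi}$ in $(\sU)$ and $\tau^2$ in $(\sV)$. This completes the proof of Theorem~\ref{thm:grow}.

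\paragraph{Fixed number of components.}
Use the notation of Section~\ref{sec:fixed}. Take a matched prior with weights $w_i$ on pairs $\theta_i=(\nu_i,t_i)$, where $t_i\le0$, and $t_i=0$ in $(\sK)$. Let $f_i$ be the density of $\epsilon U_i+\sqrt{1+\epsilon^2t_i}\,Z$ with $U_i\sim\nu_i$. It belongs to the model for large $n$.

For small $\epsilon$, the ratio $f_i(x)/\phi(x)$, its reciprocal, and its first $r+1$ derivatives in $\epsilon$ are $O(e^{x^2/20})$. Its Taylor coefficients at $\epsilon=0$ are $\bfm_j(\theta_i)H_j(x)/j!$. As the prior is matched,
\[
\sqrt n\,(f_i/f_1-1)\to\big(\bfm_r(\theta_i)-\bfm_r(\theta_1)\big)H_r/r!
\]
pointwise. The left side is $O(e^{x^2/10})$, so it has bounded third moments under $f_1$. Expanding the logarithm and applying the central limit theorem, we see that under $f_1$ the likelihood ratios $\Lambda_i$ of the $n$ samples converge jointly in law to those of $Y$ in Definition~\ref{def:ck}.

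The Bayes risk equals $\epsilon^\alpha\E\Psi(\Lambda)$, where $\Psi(l)=\inf_a\sum_iw_il_i\,d(a,\theta_i)$. The function $\Psi$ is nonnegative and concave, and hence continuous on the open positive orthant. Fatou's lemma and a supremum over priors give $\liminf\epsilon^{-\alpha}\cR_n(k)\ge c_k$. Since moment fitting gives $\cR_n(k)=O(\epsilon^\alpha)$ by \eqref{eq:holder}, $c_k$ is finite. It is positive because, for every $k\ge2$, the constructions in Lemma~\ref{lem:two} give matched priors on two points at positive distance. This proves \eqref{eq:fixed}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $k$ choose $n_k$ so large that the ratio of the two sides in \eqref{eq:fixed} is within $1/k$ of one and the case is sparse. Theorem~\ref{thm:grow} along $(n_k,k)$ gives \eqref{eq:limits}. Any sequence $k=k_n$ has a subsequence on which $k$ is constant and finite, or tends to infinity. In the first case apply \eqref{eq:fixed}. In the second apply Theorem~\ref{thm:grow} and \eqref{eq:limits}. This proves the uniform statement.
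\end{proof}

\section{Extensions and discussions}\label{sec:discuss}

\subsection{A wide range of means}
When $M$ is of order $\sqrt k$, a few distant components can raise the tails of the mixture density and so hide a larger perturbation near the origin. The constant then changes.

\begin{prop}\label{prop:largeM}
If $k/(\log n)^{2/3}\to\infty$, $k\le\frac{\log n}{4\log\log n}$ and $M\ge16\sqrt k$, then
\[
\cR_n^{\sK}(k)\ge(\sqrt2-o(1))\frac{\pi}{\sqrt{2ek}}\,n^{-\frac1{4k-2}}.
\]
\end{prop}
We do not determine the exact constant in this range.

\subsection{The least favorable family for the variance}
For every $k$, the supremum defining $c_k^{\sV}$ may be restricted to priors on the Gauss quadratures of centered normal distributions. This leaves a scalar problem.

\begin{prop}\label{prop:cV}
Let $\beta_k$ be the supremum, over finitely supported priors, of the Bayes risk for estimating $u\ge0$ from $u^k+Z$ under absolute error. Then $c_k^{\sV}=\binom{2k}{k}^{1/(2k)}\beta_k$ for all $k\ge2$.
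\end{prop}
We do not know the least favorable families for $c_k^{\sK}$ and $c_k^{\sU}$.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of moment comparison theorems}

\begin{proof}[Proof of Lemma~\ref{lem:crude}]
For $g(x)=\int_{-\infty}^{y-x}\kappa_\Omega$, the left side of \eqref{eq:newton} is $\kappa_\Omega*F_\mu(y)$. Integrate over $y$ and use Bernstein's inequality $\|\kappa_\Omega^{(j-1)}\|_1\le\Omega^{j-1}\|\kappa\|_1$. This gives the first claim. For the second, two of the points $x_0,\dots,x_r$ are at distance $s$. By symmetry of divided differences, $g[x_0,\dots,x_r]$ is then $1/s$ times the difference of two divided differences of order $r-1$. Finally, under \eqref{eq:close} we have $|\Delta_j|\Omega_0^j\le\epsilon^{r-j}(r/3)^j\le3^{-r}r^j$. Sum over $j$ and use \eqref{eq:diam}.
\end{proof}

\begin{lemma}\label{lem:DS}
Let $Q$ be a monic polynomial of degree $\ell$ with all zeros in the open lower half-plane and $|Q|\ge1$ on $\R$. Then $|Q(x+\ii y)|\ge e^{\ell\arsinh(y/2)}$ for $y\ge0$.
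\end{lemma}
\begin{proof}
On the closed upper half-plane let $q(z)=\prod_j(z-z_j)^{1/\ell}$, where $z_j$ are the zeros of $Q$ and the branches are principal. Then $0<\arg q<\pi$ and $q(z)-z$ is bounded. The maximum principle for $1/Q$ gives $|q|\ge1$. So $h=q+1/q$ satisfies
\[
0\le\im h=(|q|-|q|^{-1})\sin\arg q\le2\sinh\log|q|.
\]
The bounded harmonic function $\im(h(z)-z)$ is nonnegative on $\R$, and hence on the half-plane. Thus $2\sinh\log|q(x+\ii y)|\ge y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Rescale so that $\epsilon(B+M)=1$. Then $|\Delta_j|\le\epsilon^{r-j}$, $\epsilon M\to0$, $\Omega_0=r/3$, and $\Omega=(1-\eta+o(1))r/2\ge\Omega_0$.

\emph{Step 1: the Stieltjes transform.} By \eqref{eq:newton},
\begin{equation}\label{eq:G}
G(z):=\int\frac{d\mu(x)}{z-x}=\sum_{j=1}^r\frac{\Delta_j}{\omega_{j+1}(z)}.
\end{equation}
We have two bounds for $\im z>0$. Since $\mu$ has total variation at most $2$, $|G(z)|\le2/\im z$. Also, once $\epsilon M\le\frac12$,
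\[
|\omega_{r+1}(z)G(z)|\le\sum_{j=1}^r\big(\epsilon(|z|+M)\big)^{r-j}\le r\max\{1,2\epsilon|z|\}^r\le r|1-2\ii\epsilon z|^r.
\]
To combine them, let $y_0=2/r$. The polynomial $1+|\omega_{r+1}(x+\ii y_0)|^2$ in the real variable $x$ is monic and positive. So it equals $|Q(x)|^2$ for a polynomial $Q$ of degree $r+1$ as in Lemma~\ref{lem:DS}. The rational function
\[
\frac{Q(z-\ii y_0)\,G(z)}{(1-2\ii\epsilon z)^r}
\]
is bounded on $\{\im z\ge y_0\}$. On the boundary line its modulus is at most $\sqrt2\,r$, by the two bounds. The maximum principle and Lemma~\ref{lem:DS} give, for $z=x+\ii(y+y_0)$ with $y\ge0$,
\begin{equation}\label{eq:Gbound}
|G(z)|\le\sqrt2\,r\,(1+2\epsilon|z|)^r\,e^{-r\arsinh(y/2)}.
\end{equation}

\emph{Step 2: the characteristic function.} Fix $y\in(0,1]$ so small that $\arsinh(y/2)>(1-\eta)y/2$. The points $x$ within distance $2$ of a node form a set of length at most $4(r+1)$. On it $\epsilon|z|\to0$ uniformly, and we use \eqref{eq:Gbound}. If $x$ is at distance $s\ge2$ from the nodes, \eqref{eq:G} gives $|G(z)|\le\sum_j\epsilon^{r-j}s^{-j-1}\le r2^{1-r}s^{-2}$. Since $\arsinh\frac12<\log2$,
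\[
\int|G(x+\ii(y+y_0))|\,dx\le e^{-r\arsinh(y/2)+o(r)}.
\]
Now $-\frac1\pi\im G(x+\ii(y+y_0))$ is the Poisson integral of $\mu$, with Fourier transform $e^{-(y+y_0)|\xi|}\cF\mu(\xi)$. Hence for $|\xi|\le\Omega$,
\[
|\cF\mu(\xi)|\le\exp\big(r\,[(1-\eta)y/2-\arsinh(y/2)+o(1)]\big)\le e^{-cr}.
\]

\emph{Step 3: the $L_1$ norm.} Let $h=(\kappa_\Omega-\kappa_{\Omega_0})*F_\mu=(D_{\Omega_0}-D_\Omega)*\mu$. Its Fourier transform vanishes outside $[-\Omega,\Omega]$ and is at most $\pi e^{-cr}/\Omega_0$ in modulus. So $\|h\|_\infty=O(e^{-cr})$. Treating separately the points within distance $1$ of a node,
\[
\|h\|_1\le O(re^{-cr})+\frac4{\Omega_0}\int_{|x|>\Omega_0}|D|=o(1/\Omega).
\]
By Lemma~\ref{lem:crude}, $\|\kappa_{\Omega_0}*F_\mu\|_1=o(1/\Omega)$ as well. The last claim follows from \eqref{eq:radius}.
\end{proof}

For Proposition~\ref{prop:dense}(b) we show that, among Gaussian convolutions, the Gaussian itself has the smallest recurrence coefficients.

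\begin{lemma}\label{lem:jacobi}
Let $\lambda=\nu'*N(0,\tau^2)$ with $\tau>0$ and $\nu'$ compactly supported. Let $p_j$ be its orthonormal polynomials, with positive leading coefficients. Then $b_j:=\int xp_jp_{j-1}\,d\lambda\ge\tau\sqrt j$.
\end{lemma}
\begin{proof}
Write the density of $\lambda$ as $e^{-\Phi}$. Then $\frac{x^2}{2\tau^2}-\Phi(x)$ is the logarithm of the Laplace transform of a compactly supported measure. So $\Phi''$ is bounded and $\Phi''\le\tau^{-2}$. Let $(y_1,\dots,y_j)$ have density proportional to $\prod_{a<b}(y_a-y_b)^2\prod_ae^{-\Phi(y_a)}$. This is the determinantal process with kernel $P(x,y)=\sum_{i<j}p_i(x)p_i(y)$ \cite{AGZ}. For $S=\sum_ay_a$, its variance formula and the Christoffel--Darboux identity give
\[
\var S=\frac12\iint(x-y)^2P(x,y)^2\,d\lambda(x)\,d\lambda(y)=b_j^2.
\]
Let $S'=\sum_a\Phi'(y_a)$ and $\partial=\sum_a\partial/\partial y_a$. Since $\partial$ annihilates the Vandermonde factor, integration by parts gives $\E[fS']=\E\,\partial f$. Taking $f=1,S,S'$ yields $\E S'=0$, $\E[SS']=j$ and $\E S'^2\le j/\tau^2$. By the Cauchy--Schwarz inequality, $j^2\le b_j^2\,j/\tau^2$.
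\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
By scaling, take $M=1$. For a polynomial $p$, let $|p|_1$ be the sum of the absolute values of its coefficients.

(a) Repeat the proof of Lemma~\ref{lem:crude} with Taylor's formula at $0$ in place of \eqref{eq:newton}. The remainder is controlled by $m_r(\nu)+m_r(\lambda)\le3$, and we get
\[
\|\kappa_\Omega*F_\mu\|_1\le\frac{\|\kappa\|_1}\Omega\Big(\zeta^re^\Omega+\frac{3\Omega^r}{r!}\Big).
\]
Take $\Omega=r/3$ in \eqref{eq:diam}.

(b) Let $\ell=r/2$. We may assume that $\tau\ge1/(2\sqrt\ell)$. Let $z$ be the largest zero of $H_\ell$. It is the top eigenvalue of the $\ell\times\ell$ tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt j$, and it has a nonnegative unit eigenvector $(v_0,\dots,v_{\ell-1})$. For $p_\pm=\sum_j(\pm1)^jv_jp_j$, Lemma~\ref{lem:jacobi} gives
\[
\int xp_+^2\,d\lambda-\int xp_-^2\,d\lambda=4\sum_jb_jv_{j-1}v_j\ge2\tau z.
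\]
So some $p$ of degree less than $\ell$ has $\int p^2d\lambda=1$ and $|\int xp^2d\lambda|\ge\tau z$. On the other hand $\int(1\pm x)p^2d\nu\ge0$. Comparing moments gives $\tau z-1\le2\zeta^r|p|_1^2$.

To bound $|p|_1$, pick $u\in[-1,1]$ with $\E p^2(u+\tau Z)\le1$. Then $p$ is a combination of the polynomials $H_j(\frac{x-u}\tau)/\sqrt{j!}$, $j<\ell$, with coefficients in $[-1,1]$. Each linear factor of $H_j(\frac{x-u}\tau)$ has norm at most $2/\tau+2\sqrt\ell\le6\sqrt\ell$. Hence $|p|_1\le\sum_{j<\ell}(6\sqrt\ell)^j/\sqrt{j!}\le\ell e^{18\ell}$. As $\zeta\to0$, we obtain $\tau z\le1+o(1)$. Finally $z\sim\sqrt{2r}$.

(c) For every $s\ge0$, the $j$th Chebyshev coefficient of $e^{\ii\xi x}$ is at most $2e^{|\xi|\sinh s-js}$ in modulus, by shifting the contour in $\int e^{\ii\xi\cos t}e^{\ii jt}dt$. The Chebyshev polynomials satisfy $|T_j|_1\le3^j$ and $|\int T_j\,d\mu|\le2$. So for $|\xi|\le\Omega$ and a small fixed $s>0$,
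\[
|\cF\mu(\xi)|\le2r(3\zeta)^r+4\sum_{j>r}e^{(1-\eta)r\sinh s-js}\le e^{-cr}.
\]
The Fourier transform of $\kappa_\Omega*F_\mu$ is supported on $[-\Omega,\Omega]$ and is $O(\min\{1,e^{-cr}/|\xi|\})$. Hence $\|\kappa_\Omega*F_\mu\|_\infty=O(re^{-cr})$, and \eqref{eq:radius} applies.
\end{proof}

\subsection{Proofs for Section~\ref{sec:fixed}}
We first show that the moments of a pair can be adjusted at a small cost in the loss. The argument for part (b) follows \cite{Lindsay} and \cite[Lemma 7]{WY}.

\begin{lemma}\label{lem:map}
Consider all pairs in $(\sU)$ and $(\sV)$, and pairs with $t=0$ in $(\sK)$.
\begin{itemize}
\item[(a)] If the first $r$ moments of $\theta_n$ and $\theta_n'$ are bounded and their differences tend to zero, then $d(\theta_n,\theta_n')\to0$.
\item[(b)] For any pair $\theta$ there are $v\in\R^{r-1}$, arbitrarily close to $(\bfm_j(\theta))_{1\le j<r}$, such that $(v,y)$ is the moment vector of a pair for every $y\in\R$.
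\end{itemize}
\end{lemma}
\begin{proof}
(a) We pass to subsequences freely. In $(\sK)$, the moments of order $2k-2$ are bounded. So $\nu_n\to\nu$ and $\nu_n'\to\nu'$ in $W_1$, where the limits are $k$-atomic and share $2k-3$ moments. If both are $(k-1)$-atomic, they are equal. If, say, $\nu$ has exactly $k$ atoms, then the atoms of $\nu_n$ converge to them. Hence $m_j(\nu_n')\to m_j(\nu)$ for $j\le2k-1$, and $\nu'=\nu$ by continuity of the Gauss quadrature.

In $(\sU)$ and $(\sV)$, we have $t_n\le\bfm_2(\theta_n)$. If $t_n\to-\infty$, then $m_j(\nu_n)/|t_n|^{j/2}\to\E Z^j$ for $j\le2k$. This is impossible, because $(m_{i+j}(\nu_n))_{0\le i,j\le k}$ is singular. So $t_n\to t$ and $t_n'\to t'$, with $t\ge t'$, say. The moments $m_{2k}$ are then bounded, so $\nu_n\to\nu$ and $\nu_n'\to\nu'$ in $W_1$ and in their first $2k-1$ moments.

Let $p_n$ have degree at most $k$, vanish on the support of $\nu_n'$, and satisfy $|p_n|_1=1$. Then $p_n\to p\ne0$. The first $2k$ moments of $\nu_n'$ and $\nu_n*N(0,t-t')$ differ by $o(1)$. By Fatou's lemma, $\int p^2\,d(\nu*N(0,t-t'))=0$, which forces $t=t'$. Then $\nu$ and $\nu'$ share $2k-1$ moments and are equal.

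(b) In $(\sK)$, mix $\nu$ with a small multiple of $N(0,1)$ to make the Hankel matrix positive definite, and use Gauss quadrature.

In $(\sU)$ and $(\sV)$, almost every $v$ works. Given $(v,y)$, let $I_t$ be the linear functional with $I_t(x^j)=(\cH_{-t}(1,v,y))_j$ for $j\le2k$. Consider the form $I_t(p^2)$ on polynomials of degree at most $k$. It is positive definite for very negative $t$, since $I_t(x^j)/|t|^{j/2}\to\E Z^j$. For large $t$ it is not, since $I_t(x^2)<0$. At the first $t$ where definiteness fails, the form is semidefinite and singular. If it is still definite in degree $k-1$, then $I_t$ is given by a $k$-atomic distribution, as required.

Otherwise let $j\le k-1$ be the least degree of a monic $p$ with $I_t(p^2)=0$. Then $t$ is a root of the Hankel determinant of order $j+1$, which is a nonzero polynomial in $t$ determined by $v_1,\dots,v_{2j}$. So these numbers leave finitely many choices of $(t,p)$. The Cauchy--Schwarz inequality gives $I_t(p\cdot xp)=0$, which determines $v_{2j+1}$. This confines $v$ to a null set that does not depend on $y$.
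\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
We pass to subsequences freely. If the support of $\Pi_n$ has diameter $o(\epsilon^\alpha)$, there is nothing to prove. So assume that it contains $\theta_0=(\nu_0,t_0)$ and $\theta_1=(\nu_1,t_1)$ with $t_0\le t_1$ and $d(\theta_0,\theta_1)\gtrsim\epsilon^\alpha$.

\emph{Step 1: the atoms of $\nu_0$ form one cluster.} Let $\lambda=\nu_1*N(0,t_1-t_0)$. Since $\nu_0$ is $k$-atomic, $\sqrt{t_1-t_0}\le CW_1(\lambda,\nu_0)$ \cite[Lemma 17]{WY}. It follows that $W_1(\nu_1,\nu_0)\le CW_1(\lambda,\nu_0)$, and so $W_1(\lambda,\nu_0)\ge c\epsilon$ in all three problems. The first $r$ moments of $\lambda$ and $\nu_0$ differ by $O(\epsilon^r)$. Suppose that the support of $\nu_0$ has diameter $s>0$. The second claim of Lemma~\ref{lem:crude} and \eqref{eq:diam}, with $\Omega=2\pi/(c\epsilon)$, give
\[
c\epsilon/2\le C\epsilon^r\Omega^{r-2}(1+1/s)\le C'\epsilon^2(1+1/s).
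\]
Hence $s=O(\epsilon)$.

\emph{Step 2: a nearby matched prior.} Let $a$ be an atom of $\nu_0$. For $\theta=(\nu,t)$ in the support of $\Pi_n$, let $\theta^\epsilon$ be the pair consisting of the law of $(U-a)/\epsilon$, $U\sim\nu$, and of $(t-t_0)/\epsilon^2$. Then
\[
\bfm_j(\theta^\epsilon)=\epsilon^{-j}\,\E_\theta\gamma_j(X-a,\sqrt{t_0}).
\]
Therefore $\bfm_j(\theta^\epsilon)-\bfm_j(\theta_0^\epsilon)=O(\epsilon^{r-j})$ for $j\le r$, and $\bfm_j(\theta_0^\epsilon)=O(1)$ by Step 1. Choose $v$ as in Lemma~\ref{lem:map}(b), within $\epsilon$ of the first $r-1$ moments of $\theta_0^\epsilon$. Let $\theta^\circ$ be a pair with moments $(v,\bfm_r(\theta^\epsilon))$. By Lemma~\ref{lem:map}(a), $\max_\theta d(\theta^\circ,\theta^\epsilon)\to0$. The image $\Pi_n^\circ$ of $\Pi_n$ under $\theta\mapsto\theta^\circ$ is matched. Its support has bounded diameter by \eqref{eq:holder}.

\emph{Step 3: a nearly Gaussian statistic.} The statistic $n^{-1/2}\sum_i\gamma_r(X_i-a,\sqrt{t_0})$ has mean $\bfm_r(\theta^\epsilon)=\bfm_r(\theta^\circ)$. By \eqref{eq:holder} and Step 1, $W_1(\nu,\delta_a)+|t-t_0|\to0$ uniformly on the support. So the summands have variance $r!\,t_0^r+o(1)$ and bounded third moments. Add independent $N(0,(1+\eta-t_0^r)r!)$ noise. Convolution with this noise turns the central limit theorem into convergence in total variation. Thus the law of the result is within $o(1)$ of $N(\bfm_r(\theta^\circ),(1+\eta)r!)$ in total variation, uniformly in $\theta$.

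By scaling, the Bayes risk of $\Pi_n^\circ$ at this noise level is at most $(1+\eta)^{\alpha/(2r)}c_k$, and its Bayes rule has bounded loss. Apply this rule to our statistic and undo the change of variables. The resulting risk is at most $((1+\eta)^{\alpha/(2r)}c_k+o(1))\epsilon^\alpha$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:lb}}
Suppose that, in case (i) or (ii), the first $r-1$ moments of $\mu$ vanish. Then \eqref{eq:newton} reads
\begin{equation}\label{eq:peano}
\int g\,d\mu=\frac{\Delta_r}{r!}\,\E g^{(r)}(\Xi_r).
\end{equation}
For $g=\gamma_{r+s}(\cdot-a,\tau)$, the right side is $\Delta_r\binom{r+s}s\E(\Xi_r-a+\ii\tau Z)^s$. Since $\binom{r+s}s\le(1+u)^r(1+1/u)^s$ for all $u>0$, Jensen's inequality gives
\begin{equation}\label{eq:series}
\sum_{j\ge1}\frac1{j!}\Big(\int\gamma_j(x-a,\tau)\,d\mu\Big)^2\le\frac{\Delta_r^2}{r!}(1+u)^r\,\E e^{(1+1/u)((\Xi_r-a)^2+\tau^2Z^2)}.
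\end{equation}
Let $Z_\ell$ have density $H_\ell^2\phi/\ell!$. Cauchy's estimate for the generating function $e^{tx-t^2/2}$ on $|t|=\sqrt\ell$ gives $H_\ell(x)^2/\ell!\le e^{2\sqrt\ell|x|+\ell}$. Therefore
\begin{equation}\label{eq:Zl}
\E e^{Z_\ell^2/3}\le4e^{7\ell}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
(a) By Nikolskii's theorem \cite{Nik} (see also \cite[Lemma 20]{WY}), some $1$-Lipschitz function $f$ on $[-b,b]$ is at uniform distance $E\ge(\pi-o(1))b/(2r)$ from the polynomials of degree less than $r$. The error of its best approximation equals $\pm E$, with alternating signs, at $r+1=2k$ points. The divided difference on these points has alternating weights that sum to zero. So a multiple of it is $\mu=\lambda-\nu$ for $k$-atomic distributions $\nu,\lambda$. The first $r-1$ moments of $\mu$ vanish, and $W_1(\nu,\lambda)\ge|\int f\,d\mu|=2E$. Integrating the monic Chebyshev polynomial of $[-b,b]$ gives $|\Delta_r|\le4(b/2)^r$.

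Let $a$ be the mean of $\nu$. By \cite[Lemma 9]{WY}, the divergence is at most $e^{\var(\nu)/2}\sum_j(\int(x-a)^jd\mu)^2/j!$. Apply \eqref{eq:series} with $\tau=0$, $|\Xi_r-a|\le2M$ and $u=M/\sqrt r$.

(b) The support claim follows from the bound on the zeros of $H_k$. The distance claim holds because the quadratures of $N(0,1)$ converge to it in all moments. Let $\lambda=N(0,\tau^2)$, so that we are in case (ii). Then $\Delta_r=k!\,\tau^{2k}$, $x_r=\tau Z_k$, and $\Xi_r^2\le M^2+\tau^2Z_k^2$.

For $X\sim\nu*N(0,1-\tau^2)$ and $j\ge1$ we have $\E H_j(X)=\int\gamma_j(x,\tau)\,d\nu=-\int\gamma_j(x,\tau)\,d\mu$. By Parseval's identity, the divergence equals the left side of \eqref{eq:series} with $a=0$. Since $\tau\to0$, \eqref{eq:Zl} and Jensen's inequality show that the expectation in \eqref{eq:series} is $e^{o(k)}$ for each fixed $u$. Let $u\to0$ slowly, and note that $\Delta_r^2/r!=\tau^{4k}/\binom{2k}k$.
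\end{proof}

\subsection{Proofs for Section~\ref{sec:discuss}}

\begin{proof}[Proof of Proposition~\ref{prop:largeM}]
Let $M_0=\lceil15\sqrt k\rceil$, and let $\rho$ be uniform on the integers in $[-M_0,M_0]$. Put $k'=k-2M_0-1$ and $r=2k'-1$. Since $k/(\log n)^{2/3}\to\infty$, we have $n^{-1/(2r)}\sim n^{-1/(4k-2)}$. Take the $k'$-atomic $\nu,\lambda$ of Lemma~\ref{lem:two}(a) with
\[
b=2\sqrt2\,(1-\eta)(r!/n)^{1/(2r)}\to0.
\]
Define
\[
\mu'=(1-\eta)e^{x^2/4}(\lambda-\nu),\qquad \nu_0=(1-\eta)e^{x^2/4}\nu+w\rho,\qquad \nu_1=\frac{\nu_0+\mu'}{1+\mu'(\R)},
\]
where $w=\eta-o(1)$ gives $\nu_0$ mass one. Both $\nu_0$ and $\nu_1$ are $k$-atomic distributions on $[-M,M]$. By \eqref{eq:peano}, with $u=y-\Xi_r/2$,
\[
\mu'*\phi(y)=(1-\eta)\phi(y)\int e^{xy-x^2/4}d\mu(x)
=\frac{(1-\eta)\Delta_r}{\sqrt{2\pi}\,r!}\,\E\Big[\gamma_r(u,2^{-1/2})\,e^{-u^2/2+\Xi_ru/2+\Xi_r^2/8}\Big].
\]
Moreover $\nu_0*\phi(y)\ge c\eta k^{-1/2}e^{-(|y|-M_0)_+^2/2}$. Apply Jensen's inequality over $\Xi_r$ and change variables from $y$ to $u$. With $V=Z_r/\sqrt2$, this gives
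\[
\int\frac{(\mu'*\phi)^2}{\nu_0*\phi}\le\frac{C\sqrt k}{\eta}\cdot\frac{\Delta_r^2}{2^rr!}\,\E e^{b|V|+(|V|+1-M_0)_+^2/2}.
\]
Split the expectation at $|V|=M_0-1$. By \eqref{eq:Zl}, it is at most $e^{bM_0}+e^{-(M_0-1)^2/12}\,\E e^{2V^2/3}=e^{o(r)}$. Since $|\Delta_r|\le4(b/2)^r$, the integral is $o(1/n)$. By the Cauchy--Schwarz inequality, $\mu'(\R)=o(n^{-1/2})$. Hence $\chi^2(\nu_1*\phi\,\|\,\nu_0*\phi)=o(1/n)$.

Let $f$ be $1$-Lipschitz with $f(0)=0$ and $\int f\,d\mu=W_1(\nu,\lambda)$. The function $fe^{-x^2/4}$ on $[-b,b]$, extended by constants, is $(1+b^2)$-Lipschitz and bounded by $b$. Testing against it gives $W_1(\nu_0,\nu_1)\ge(1-\eta-o(1))\pi b/r$. The two-point bound of Section~\ref{sec:lb} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cV}]
Let $g_u$ be the $k$-point Gauss quadrature of $N(0,u)$. The pairs $(g_u,-u)$, $u\ge0$, have $\bfm_j=0$ for $1\le j<2k$ and $\bfm_{2k}=-k!\,u^k$. On this family the problem is to estimate $u$ from $Y_0=k!\,u^k+\sqrt{(2k)!}\,Z$. By scaling, its largest Bayes risk is $\binom{2k}k^{1/(2k)}\beta_k$. It remains to show that no matched prior is harder.

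Take a matched prior on pairs $(\nu_i,t_i)$, with $t_1$ the largest $t_i$. Put $u_i=t_1-t_i$ and $\lambda_u=\nu_1*N(0,u)$. Let $h(u)$ be the minimum of $\int p^2d\lambda_u$ over monic $p$ of degree $k$. Since $\nu_i$ is the Gauss quadrature of $\lambda_{u_i}$,
\[
\bfm_{2k}(\nu_1,t_1)-\bfm_{2k}(\nu_i,t_i)=m_{2k}(\lambda_{u_i})-m_{2k}(\nu_i)=h(u_i).
\]
So the problem is to estimate $u$ from $Y_1=h(u)+\sqrt{(2k)!}\,Z$. For $u>0$, the minimizer $p$ is orthogonal to all polynomials of lower degree. The heat equation and \eqref{eq:monic} then give
\[
h'(u)=\frac12\int(p^2)''\,d\lambda_u=\int(p')^2\,d\lambda_u\ge k\cdot k!\,u^{k-1}.
\]
Also $h(0)=0$ and $h(u)\ge k!\,u^k$. Hence $q(u)=h(u)-k!\,u^k$ is nondecreasing on $[0,\infty)$.

We finish with Lehmann's comparison of monotone experiments \cite{Lehmann}. The Bayes risk under absolute error is the integral over $s\ge0$ of the Bayes error for testing $u\le s$ against $u>s$. Given $Y_0$, a Bayes test has the form $\{Y_0>c\}$. Since $q$ is nondecreasing, the test $\{Y_1>c+q(s)\}$ has no larger error at any $u$. So the Bayes risk given $Y_1$ is at most the Bayes risk given $Y_0$.
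\end{proof}

\end{document}
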